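\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{A polyhedral core for convex subsets of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed convex subset of a spherical building whose radius exceeds
$\pi/2$ deformation retracts onto a canonical polyhedral complex. If the
subset has interior points, this is a subcomplex of the building. We
deduce the strong form of Tits' Centre Conjecture, in every type and
every dimension, for compact convex subsets containing no
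$4$-dimensional cell.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Delta$ be a spherical building with its CAT(1) metric. Two points
are opposite if their distance is $\pi$. A subset $\Sigma\subset\Delta$ is
convex if it contains the geodesic between any two of its points which
are not opposite, and it is completely reducible if each of its points
has an opposite in $\Sigma$. A \emph{centre} of $\Sigma$ is a point of
$\Sigma$ fixed by all the automorphisms of $\Delta$ which preserve
$\Sigma$. The \emph{strong Centre Conjecture}
(\cite[Conjecture 2.10]{BMR1}, \cite[Conjecture 7.4]{BMR2}) asserts that
a closed convex subset which is not completely reducible has a centre.

For subcomplexes of thick buildings this is a theorem of M\"uhlherr, Tits,
Leeb and Ramos-Cuevas (\cite{MT,LR,RC1}), whose proofs work with vertices
and simplices. A general convex subset need not contain a vertex. In this
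article we show that, whenever the existence of a centre is in doubt, the
subset does contain a polyhedral complex which carries all its topology.

We describe the construction. The radius of $\Sigma$ is
$$
\rad\Sigma=\inf_{x\in\Sigma}\ \sup_{z\in\Sigma}\ d(x,z)\;.
$$
If $\rad\Sigma\leq\pi/2$, there is a centre by a theorem of Balser and
Lytchak, so suppose $\rad\Sigma>\pi/2$. On the cone $K$ over $\Sigma$,
write $x\preceq y$ when $\ip{x}{z}\leq\ip{y}{z}$ for all $z\in K$. We call
the set of points of $\Sigma$ which are maximal for this order the
\emph{core} of $\Sigma$. We prove that the core is a strong deformation
retract of $\Sigma$ (Theorem \ref{retract}) and a union of \emph{cells}
(Proposition \ref{union}). If $\dim\Sigma=\dim\Delta$, the cells of
$\Sigma$ are just the simplices of $\Delta$ contained in $\Sigma$. In
general they are certain linear sections of simplices (Definition
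\ref{cell}).

When $\Sigma$ is not completely reducible, the core is contractible, and
we show that its cells of top dimension can be collapsed. This gives the
following cases of the conjecture (Theorem \ref{main}).
\begin{enumerate}
\item If $\Sigma$ is compact and has no $4$-cell, then it has a centre.
\item If $\Sigma$ is closed and has no $3$-cell, then every group of
automorphisms acting on it with finite orbits has a fixed point.
\end{enumerate}
The second statement applies to Galois groups. There is no restriction on
the type of $\Delta$ or on the dimension of $\Sigma$. For instance, (1)
covers every compact convex subset of full dimension which contains
vertices of at most four types. We also reduce the conjecture, for all
closed convex subsets of full dimension, to convex hulls of sets of
vertices of $\Delta$ (Corollary \ref{reduction}).

We do not prove the conjecture in general. The last step in (1) is the
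fixed point theorem of Sadofschi Costa and Piterman for contractible
$2$-complexes, and its analogue in dimension $3$ is false (\cite{FR}).

Apart from subcomplexes, the conjecture was proved by Balser and Lytchak
for $\dim\Sigma\leq2$ (\cite{BL1}), and by Kempf and Rousseau for the
subsets given by unstable points in Geometric Invariant Theory
(\cite{Ke,Ro}). Bate, Martin and R\"ohrle extended Kempf's method to
further cases in \cite{BMR1}. Kempf maximizes a single invariant concave
function and obtains a point. Here no such function is given, so we
maximize all the concave functions $\ip{\cdot}{z}$ at once, in the sense
of Pareto, and obtain a complex. Kleiner and Leeb asked whether a convex
subset which is not a subbuilding has radius at most $\pi/2$
(\cite[Question 1.5]{KL}, see also \cite{RC2}). Our proofs do not depend
on the answer.

Some of the ideas have well known relatives. Retracting a convex set onto
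its Pareto optimal points is classical in Euclidean space (cf. Peleg
\cite{Pe}). The occurrence of whole simplices is in the spirit of
Ressayre's description of the faces of a GIT cone by parabolic subgroups
(\cite{Re}). The collapse is found by a variant of the simplex method, and
the last step in (2) follows an idea of Corson for diagrammatically
reducible complexes (\cite{Co}).

\section{A theorem by Balser and Lytchak}

Throughout, $\Delta$ is the geometric realization of a spherical building,
not necessarily thick, with its complete system of apartments.
Automorphisms are simplicial isometries, and $\Sigma\subset\Delta$ is
non-empty, closed and convex. Our references are \cite{AB} and \cite{BH}.

\begin{thm}[{\cite[Proposition 1.4]{BL1}}]
\label{BL}
A complete CAT(1) space of finite dimension and of radius at most $\pi/2$
has a point which is fixed by all its isometries.
\end{thm}

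To study larger radii we pass to the Euclidean cone $V$ over $\Delta$. It
is a complete CAT(0) space with apex $0$ and unit sphere $\Delta$. From
now on $d$ is the distance in $V$, and $|x|=d(0,x)$. The cone $K$ over
$\Sigma$ is closed and convex in $V$.

The cones over apartments and over closed simplices will still be called
apartments and simplices. An apartment is then a Euclidean vector space
with a finite set of linear hyperplanes, its walls. Any two simplices lie
in an apartment. If two apartments contain a simplex, there is a linear
isometry between them which preserves the walls and fixes that simplex
pointwise. We denote by $\sigma(x)$ the smallest simplex containing $x$.

For $x,y\in V$, the scalar product $\ip{x}{y}$ and the sum $x+y$ are
computed in any apartment containing both points. They do not depend on
the apartment, since
$$
2\ip{x}{y}=|x|^2+|y|^2-d(x,y)^2
$$
and $x+y=2m$, where $m$ is the midpoint of $x$ and $y$. The sum is not
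associative, so we only add two points at a time. The function
$\ip{\cdot}{z}$ is linear on every simplex. It is $|z|$-Lipschitz, because
$\ip{x}{z}=|z|\lim_{t\to\infty}(t|z|-d(x,tz))$. We have
\begin{equation}
\label{par}
|m|^2=\tfrac12|x|^2+\tfrac12|y|^2-\tfrac14d(x,y)^2\;,
\end{equation}
while the CAT(0) inequality says
$d(z,m)^2\leq\frac12d(z,x)^2+\frac12d(z,y)^2-\frac14d(x,y)^2$.
Subtracting, we obtain
\begin{equation}
\label{super}
\ip{x+y}{z}\geq\ip{x}{z}+\ip{y}{z}\;.
\end{equation}
In particular $\ip{\cdot}{z}$ is concave.

\begin{lem}
\label{conical}
For each $x\in V$ there is $\varepsilon(x)>0$ with the following property.
If $0\leq t<1$ and $d(x,x')<(1-t)\varepsilon(x)$, then
$\sigma(x)\subset\sigma(x')$ and $x'=tx+w$ for some $w\in\sigma(x')$.
\end{lem}

\begin{proof}
We may assume $x\neq0$. Let $\varepsilon(x)$ be the distance from $x$ to
the nearest wall not containing it, which is the same in all apartments
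through $x$. Choose an apartment containing $x$ and $x'$, and put
$w=x'-tx$ there. Let $\alpha$ be a linear form of norm one defining a
wall. If $\alpha(x)\neq0$, then $\alpha(x')$ and $\alpha(w)$ have the same
strict sign as $\alpha(x)$. If $\alpha(x)=0$, then $\alpha(w)=\alpha(x')$.
Both assertions follow.
\end{proof}

\begin{lem}
\label{proj}
Let $p(x)$ be the point of $K$ nearest to $x\in V$. Then
$\ip{x}{z}\leq\ip{p(x)}{z}$ for all $z\in K$, and
$d(x,p(x))^2=|x|^2-|p(x)|^2$.
\end{lem}

\begin{proof}
The point $p=p(x)$ maximizes $2\ip{x}{y}-|y|^2$ over $y\in K$. Comparing
with $y=p+tz$ for $t>0$, and using \eqref{super}, we get
$2t\ip{x}{z}-2t\ip{p}{z}-t^2|z|^2\leq0$. This gives the inequality.
Comparing with the positive multiples of $p$ we get $\ip{x}{p}=|p|^2$,
which gives the equality.
\end{proof}

\section{Flats and cells}

Let $n$ be the largest dimension of $K\cap A$, where $A$ runs over the
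apartments, so that $\dim\Sigma=n-1$. If $\dim(K\cap A)=n$, the linear
span $L$ of $K\cap A$ in $A$ will be called a \emph{flat}.

The convex set $K\cap L$ has interior points in $L$. Hence, as close as we
wish to any point of $K\cap L$, there is a small open ball of $L$ which
lies in $K$ and misses every wall not containing $L$. Such a ball lies in
the interior of a single simplex. A \emph{frame} of $L$ is a basis
$z_1,\ldots,z_n$ of $L$ contained in such a ball.

\begin{lem}
\label{frame}
Let $z_1,\ldots,z_n$ be a frame of a flat $L$. Put
$a(y)=(\ip{y}{z_1},\ldots,\ip{y}{z_n})$, and let $Q$ be the quadratic form
on $\RR^n$ given by the inverse of the matrix $(\ip{z_i}{z_j})$.
\begin{enumerate}
\item If an apartment $A'$ contains the frame, then $K\cap A'$ and the
frame have the same span in $A'$.
\item Every point of $K$ lies in a flat.
\item $|y|^2=Q(a(y))$ for all $y\in K$ and for all $y\in L$.
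\end{enumerate}
\end{lem}

\begin{proof}
The $z_i$ are linearly independent in $A'$, since their Gram matrix is
invertible. They lie in $K\cap A'$, which has dimension at most $n$. This
proves (1). Given $y\in K$, choose $A'$ containing $y$ and the simplex of
the frame. By (1), $y$ lies in the span of the frame in $A'$. This gives
(2), and (3) holds for any vector in the span of the frame.
\end{proof}

\begin{lem}
\label{independent}
Any two flats are related by a linear isometry which preserves their
intersections with the walls. If $y\in K$, the set
$$
c(y)=L\cap\sigma(y)
$$
is the same for all flats $L$ containing $y$.
\end{lem}

\begin{proof}
Let $L\subset A$ and $L'\subset A'$ be flats. Choose frames of them, lying
in the interiors of simplices $\sigma$ and $\sigma'$, and an apartment
$A''$ containing $\sigma$ and $\sigma'$. By Lemma \ref{frame}, the two
frames span the same flat $L''\subset A''$. The isometry $A\to A''$ fixing
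$\sigma$ sends $L$ to $L''$, and the isometry $A'\to A''$ fixing $\sigma'$
sends $L'$ to $L''$. This proves the first assertion.

If $y\in K\cap L\cap L'$, take the frames close to $y$. Then
$\sigma(y)\subset\sigma\cap\sigma'$ by Lemma \ref{conical}. Both
isometries fix $\sigma(y)$ pointwise, so
$L\cap\sigma(y)=L''\cap\sigma(y)=L'\cap\sigma(y)$.
\end{proof}

\begin{dfn}
\label{cell}
A \emph{cell} of $K$ is a set $c(y)$, with $y\in K$, which is contained in
$K$. If it has dimension $k+1$, its intersection with $\Delta$ is a
\emph{$k$-cell} of $\Sigma$.
\end{dfn}

If $\dim\Sigma=\dim\Delta$, then flats are apartments and
$c(y)=\sigma(y)$. In this case the cells are the simplices contained in
$\Sigma$.

In general, a cell $\tau=L\cap\sigma(y)$ is a pointed polyhedral cone. Its
relative interior is the intersection of $L$ with the interior of
$\sigma(y)$, and its faces are cut out by walls. For $y'\in\tau$, the face
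having $y'$ in its relative interior is $L\cap\sigma(y')=c(y')$. So faces
of cells are cells, and different cells have disjoint relative interiors.
The intersection of two cells is a convex union of faces, hence a common
face. Thus the cells of $\Sigma$ form a polyhedral complex. It is
preserved by the automorphisms which preserve $\Sigma$, and it has
finitely many shapes by Lemma \ref{independent}. We subdivide it
barycentrically, taking as barycentre of a cell the normalized sum of its
vertices.

\begin{lem}
\label{topology}
Let $Y\subset\Sigma$ be a union of cells.
\begin{enumerate}
\item If $y,y'\in K$ and $d(y,y')<\varepsilon(y)$, then $y\in c(y')$.
\item The subspace $Y$ of $\Delta$ is homotopy equivalent to the
simplicial complex $Y'$ given by its barycentric subdivision, with the
weak topology.
\item If $Y$ is compact, then it has finitely many cells.
\end{enumerate}
\end{lem}

\begin{proof}
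(1) Let $L'\subset A'$ be a flat through $y'$. By Lemma \ref{conical},
$y\in\sigma(y')\subset A'$. Hence $y\in K\cap A'\subset L'$.

(2) By (1), a point of $Y$ close to $y$ lies in a common cell with $y$.
The same holds for a point whose barycentric coordinates in $Y'$ are close
to those of $y$. On each cell the distance and the barycentric metric are
Lipschitz equivalent, with uniform constants, since there are finitely
many shapes. So the subspace topology is the metric topology of $Y'$. By
Dowker's theorem \cite{Do}, the identity from the weak to the metric
topology of a simplicial complex is a homotopy equivalence.

(3) Otherwise, barycentres of different cells converge to a point
$y\in Y$. By (1), almost all these cells contain $y$ in their boundary.
But the distance from the barycentre of a cell to its boundary has a
positive lower bound.
\end{proof}

\section{Properties of the maximal points}

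For $x,y\in V$ we write $x\preceq y$ if
$$
\ip{x}{z}\leq\ip{y}{z}\qquad\text{for all }z\in K\;.
$$
Lemma \ref{proj} says that $x\preceq p(x)$. If $x,y\in K$ and
$x\preceq y$, then $\ip{x}{y}\geq|x|^2$, so
$d(x,y)^2\leq|y|^2-|x|^2$. Therefore $\preceq$ is a partial order on $K$.

\begin{dfn}
Let $M$ be the set of maximal elements of $(K,\preceq)$. The \emph{core}
of $\Sigma$ is $Y=M\cap\Sigma$.
\end{dfn}

The set $M$ is stable under multiplication by positive scalars. The core
depends only on the metric of $\Sigma$, so every isometry of $\Sigma$
preserves it.

\begin{prop}
\label{union}
If $y\in M$, then $c(y)\subset M$. Hence the core is a union of cells. If
$\dim\Sigma=\dim\Delta$, it is a subcomplex of $\Delta$.
\end{prop}

\begin{proof}
Let $L$ be a flat through $y$, and let $x\in L\cap\sigma(y)$. We do not
yet know that $x\in K$. Since $y$ is interior to $\sigma(y)$, we can write
$y=tx+w$ with $t>0$ and $w\in\sigma(y)$.

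Let $u\in K$ be any point with $x\preceq u$. For all $z\in K$, using
\eqref{super}, Lemma \ref{proj} and linearity on $\sigma(y)$,
$$
\ip{tu+p(w)}{z}\geq t\ip{u}{z}+\ip{p(w)}{z}
\geq t\ip{x}{z}+\ip{w}{z}=\ip{y}{z}\;.
$$
The point $tu+p(w)$ is in $K$ and $y$ is maximal, so these are equalities.
In particular
\begin{equation}
\label{same}
\ip{u}{z}=\ip{x}{z}\qquad\text{for all }z\in K\;.
\end{equation}
Applying this to a frame of $L$, Lemma \ref{frame}(3) gives $|u|=|x|$.

Take first $u=p(x)$. Then $|p(x)|=|x|$, so $x\in K$ by Lemma \ref{proj}.
Now, for arbitrary $u$, equation \eqref{same} gives $u\preceq x$ and hence
$u=x$. So $x$ is maximal.
\end{proof}

\section{The convex set retracts onto its core}

In this section and the next we assume $\rad\Sigma>\pi/2$. Then there is
$\delta>0$ such that
\begin{equation}
\label{delta}
\text{for every }y\in K\text{ there is }z\in\Sigma\text{ with }
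\ip{y}{z}\leq-\delta|y|\;.
\end{equation}

\begin{thm}
\label{retract}
There is a continuous retraction $r:K\to M$ with $x\preceq r(x)$ for all
$x\in K$. The core is a closed subset and a strong deformation retract of
$\Sigma$.
\end{thm}

We will define $r(x)$ by maximizing an auxiliary function over the points
above $x$. Fix a frame $z_1,\ldots,z_n$ and put
$$
\varphi(y)=-\sum_{i=1}^n e^{-\ip{y}{z_i}}\;.
$$
This function is concave and Lipschitz on bounded sets, and $y\preceq y'$
implies $\varphi(y)\leq\varphi(y')$. The map $a$ of Lemma \ref{frame} is
usually not injective on $K$, but $\varphi$ is nevertheless strictly
concave there, in the following uniform sense.

\begin{lem}
\label{uniform}
Let $y_j$ and $y'_j$ be bounded sequences in $K$, with midpoints $m_j$. If
$\varphi(m_j)-\frac12(\varphi(y_j)+\varphi(y'_j))\to0$, then
$d(y_j,y'_j)\to0$.
\end{lem}

\begin{proof}
It is enough to treat a subsequence along which $a(y_j)$, $a(y'_j)$ and
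$a(m_j)$ converge, say to $v$, $v'$ and $w$. By \eqref{super},
$w\geq\frac12(v+v')$ in each coordinate. The function $-e^{-t}$ is
strictly increasing and strictly concave, so the hypothesis forces
$v=v'=w$. By Lemma \ref{frame}(3), the norms $|y_j|$, $|y'_j|$ and $|m_j|$
have the same limit. Now apply \eqref{par}.
\end{proof}

For $x\in K$ and $s\geq0$, let
$$
U(x,s)=\big\{y\in K:\ \ip{y}{z}\geq\ip{x}{z}-s\ \text{ for all }
z\in\Sigma\big\}\;.
$$
This set is closed and convex, and it contains $x$. By \eqref{delta}, its
points satisfy $\delta|y|\leq|x|+s$, so it is bounded. By Lemma
\ref{uniform}, every maximizing sequence for $\varphi$ on $U(x,s)$ is
Cauchy. Hence $\varphi$ attains its maximum $\Phi(x,s)$ on this set at a
unique point. We define $r(x)$ to be this point for $s=0$.

\begin{lem}
\label{converge}
Let $s_j\to0$ and $y_j\in U(x,s_j)$. If
$\liminf\varphi(y_j)\geq\Phi(x,0)$, then $y_j\to r(x)$.
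\end{lem}

\begin{proof}
Let $\Phi_+=\inf_{s>0}\Phi(x,s)$, so that $\Phi_+\geq\Phi(x,0)$. Suppose
first that $\liminf\varphi(y_j)\geq\Phi_+$. The midpoint of $y_i$ and
$y_j$ lies in $U(x,\max(s_i,s_j))$, so the upper limit of $\varphi$ at
these midpoints, as $i,j\to\infty$, is at most $\Phi_+$. By Lemma
\ref{uniform} the sequence $y_j$ is Cauchy. Its limit $y$ lies in $U(x,0)$
and satisfies $\varphi(y)\geq\Phi_+$. Hence $y=r(x)$ and
$\Phi_+=\Phi(x,0)$.

This applies to the points maximizing $\varphi$ on the sets $U(x,1/j)$. So
$\Phi_+=\Phi(x,0)$ always holds, and the case just treated is the general
one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
By definition $x\preceq r(x)$, so $r$ is the identity on $M$. If $y\in K$
and $r(x)\preceq y$, then $y\in U(x,0)$ and
$\varphi(y)\geq\varphi(r(x))$. Hence $y=r(x)$ by uniqueness, and
$r(x)\in M$.

Let $x_j\to x$ in $K$. Then $r(x_j)\in U(x,d(x,x_j))$. By Lemma
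\ref{converge}, continuity will follow from
\begin{equation}
\label{liminf}
\liminf\varphi(r(x_j))\geq\varphi(r(x))\;.
\end{equation}
Fix $0<t<1$. For large $j$, Lemma \ref{conical} gives $x_j=tx+w_j$ with
$x,w_j\in\sigma(x_j)$, and $|w_j|\to(1-t)|x|$. Put
$u_j=t\,r(x)+p(w_j)\in K$. For $z\in K$,
$$
\ip{u_j}{z}\geq t\ip{x}{z}+\ip{w_j}{z}=\ip{x_j}{z}\;.
$$
So $u_j\in U(x_j,0)$, and $\varphi(r(x_j))\geq\varphi(u_j)$. Since
$d(u_j,t\,r(x))=|p(w_j)|\leq|w_j|$, we have
$$
\limsup d(u_j,r(x))\leq(1-t)\big(|r(x)|+|x|\big)\;.
$$
Letting $t\to1$ gives \eqref{liminf}. Thus $r$ is continuous, and its
fixed point set $M$ is closed.

For $x\in\Sigma$ and $0\leq t\leq1$, the vector $(1-t)x+t\,r(x)$ is not
zero, because its scalar product with $x$ is at least $1$. Therefore
\begin{equation}
\label{homotopy}
h_t(x)=\frac{(1-t)x+t\,r(x)}{|(1-t)x+t\,r(x)|}
\end{equation}
is a strong deformation retraction of $\Sigma$ onto $Y$.
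\end{proof}

\section{The top cells of the core collapse}

A facet of a cell is a face of codimension one.

\begin{thm}
\label{free}
Assume that $\Sigma$ is not completely reducible, and let
$k=\dim Y\geq1$. In every finite non-empty family of $k$-cells of $Y$,
some member has a facet which lies in no other member.
\end{thm}

We work with the corresponding cells of $K$, which we call top cells. Let
$E_\tau$ be the linear span of a top cell $\tau$. Its copies in the
various apartments containing $\tau$ are canonically identified. For
$z\in K$, the function $\ip{\cdot}{z}$ is linear on $\tau$, so it extends
linearly to $E_\tau$. In this way each $\xi\in E_\tau$ defines a function
$$
\beta_\xi:K\longrightarrow\RR\;,
$$
which depends linearly on $\xi$ and equals $\ip{\xi}{\cdot}$ when
$\xi\in\tau$. In an apartment containing $\tau$ and $z$, the number
$\beta_\xi(z)$ is the scalar product of $\xi$ and $z$.

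\begin{lem}
\label{tangent}
Let $\tau$ be a top cell.
\begin{enumerate}
\item For every $x\in K$ there is $\xi\in E_\tau$ with
$\beta_\xi\geq\ip{x}{\cdot}$ on $K$.
\item If $\xi\in E_\tau$ and $\beta_\xi\geq0$, then $\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be in the relative interior of $\tau$.

(1) As $t>0$ tends to $0$, the point $y_t=r(y+tx)\in M$ tends to $r(y)=y$.
By Lemma \ref{topology}(1), for small $t$ the cell $c(y_t)\subset M$ has
$\tau$ as a face, and hence equals $\tau$. Take $\xi=(y_t-y)/t$. The
inequality follows from $y+tx\preceq y_t$ and \eqref{super}.

(2) For small $t>0$ we have $y+t\xi\in\tau$ and $y\preceq y+t\xi$. Since
$y$ is maximal, $\xi=0$.
\end{proof}

For $\xi\in E_\tau$, choose an apartment containing $\tau$. Let
$N(\tau,\xi)$ be the number of its walls which have $\xi$ and the relative
interior of $\tau$ strictly on the same side. This number does not depend
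on the apartment.

\begin{lem}
\label{pivot}
Let $\tau\neq\tau'$ be top cells with a common facet $F$. Let $\ell\neq0$
be a linear form on $E_\tau$ which vanishes on $F$ and is non-negative on
$\tau$. If $\xi\in E_\tau$ and $\ell(\xi)>0$, then there is
$\xi'\in E_{\tau'}$ with $\beta_{\xi'}\geq\beta_\xi$. If moreover
$\beta_{\xi'}=\beta_\xi$, then $N(\tau',\xi')<N(\tau,\xi)$.
\end{lem}

\begin{proof}
Let $E_F$ be the span of $F$, a subspace of both $E_\tau$ and $E_{\tau'}$.
Write $\xi=v+\eta$ with $v\in\tau$ and $\eta\in E_F$. By Lemma
\ref{tangent}(1), there is $\zeta\in E_{\tau'}$ with
$\beta_\zeta\geq\ip{v}{\cdot}$. Take $\xi'=\zeta+\eta$.

Suppose $\beta_{\xi'}=\beta_\xi$, and work in an apartment containing
$\tau$ and $\tau'$. Evaluating at the points of $\tau\cup\tau'$, we see
that $\xi-\xi'$ is orthogonal to $E_\tau+E_{\tau'}$. It also lies in this
space, so $\xi=\xi'$. Since $\xi\notin E_F$, it follows that
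$$
E_\tau=E_F+\RR\xi=E_{\tau'}\;.
$$
The two cells have disjoint relative interiors, so they lie on opposite
sides of $E_F$ in this space.

Now compare the two counts. A wall which does not contain $F$ has the
relative interiors of $\tau$ and $\tau'$ strictly on the same side, so it
contributes equally to both. A wall containing $E_\tau$ contributes to
neither. Any other wall meets $E_\tau$ in $E_F$, and it contributes to
$N(\tau,\xi)$ but not to $N(\tau',\xi')$. There is a wall of the last
kind, because $F$ is a facet of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that $\mathcal T$ is a finite non-empty family of top cells, and
that every facet of a member lies in a second member. Let $x\in\Sigma$. We
will find an opposite of $x$ in $\Sigma$, contradicting the hypothesis.

Choose $\tau_0\in\mathcal T$ and $\xi_0\in E_{\tau_0}$ with
$\beta_{\xi_0}\geq\ip{x}{\cdot}$. Suppose $(\tau_j,\xi_j)$ has been
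defined. If $-\xi_j\in\tau_j$, we stop. Otherwise $\ell(\xi_j)>0$ for the
linear form $\ell$ of some facet of $\tau_j$. Let $\tau_{j+1}$ be another
member of $\mathcal T$ containing this facet, and let $\xi_{j+1}$ be given
by Lemma \ref{pivot}. The functions $\beta_{\xi_j}$ form a non-decreasing
sequence.

No cell is visited twice. Indeed, if $\tau_i=\tau_j$ with $i<j$, then
$\xi_i=\xi_j$ by Lemma \ref{tangent}(2). Then all the functions from
$\beta_{\xi_i}$ to $\beta_{\xi_j}$ coincide, and Lemma \ref{pivot} gives
$N(\tau_j,\xi_j)<N(\tau_i,\xi_i)$, which is absurd.

So the process stops. At the last step we obtain $w=-\xi_j\in K$ with
$$
\ip{x}{z}+\ip{w}{z}\leq0\qquad\text{for all }z\in K\;.
$$
Adding the inequalities for $z=x$ and $z=w$ gives $|x+w|^2\leq0$. Hence
$w$ is a point of $\Sigma$ opposite to $x$.
\end{proof}

\begin{cor}
\label{collapse}
Under the hypotheses of Theorem \ref{free}, let $\Gamma$ be a group of
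automorphisms of $\Delta$ preserving $\Sigma$. Let $X$ be a
$\Gamma$-invariant subcomplex of the barycentric subdivision $Y'$, with
finitely many $k$-simplices. Then $X$ deformation retracts
$\Gamma$-equivariantly onto a subcomplex of dimension at most $k-1$.
\end{cor}

\begin{proof}
Assume that $X$ has a $k$-simplex. We claim that one of them has a free
face, that is, a $(k-1)$-face lying in no other $k$-simplex of $X$.
Suppose not. A $k$-simplex of $Y'$ is a flag of cells
$c_0\subset\cdots\subset c_k$. For $i<k$, the face obtained by omitting
$c_i$ lies in exactly two such flags, and these exchanges connect all the
flags of the polytope $c_k$. So, if $X$ contains one flag of $c_k$, it
contains all of them. Omitting $c_k$ instead, we see that each facet of
$c_k$ lies in a second $k$-cell contained in $X$. This contradicts Theorem
\ref{free}.

An element of $\Gamma$ which preserves a simplex of $Y'$ fixes it
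pointwise. Hence we can collapse, at the same time, all the translates of
a $k$-simplex through the translates of a chosen free face. This is an
equivariant deformation retraction onto an invariant subcomplex with fewer
$k$-simplices. The result follows by induction.
\end{proof}

\section{Convex sets without large cells have a centre}

We will use the following theorem, whose proof relies on the
classification of finite simple groups.

\begin{thm}[Sadofschi Costa, Piterman; {\cite[Theorem A]{Sa1}},
\cite{PS}]
\label{two}
Every action of a finite group on a finite contractible $2$-dimensional
complex has a fixed point.
\end{thm}

\begin{thm}
\label{main}
Let $\Sigma$ be a closed convex subset of a spherical building $\Delta$
which is not completely reducible, and let $\Gamma$ be a group of
automorphisms of $\Delta$ preserving $\Sigma$. Then $\Gamma$ fixes a point
of $\Sigma$ in each of the following cases.
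\begin{enumerate}
\item $\Sigma$ is compact and has no $4$-cell.
\item $\Sigma$ has no $3$-cell, and the orbits of $\Gamma$ in $\Sigma$ are
finite.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{BL} we may assume $\rad\Sigma>\pi/2$. Some point of
$\Sigma$ has no opposite in $\Sigma$, and the geodesics to this point
contract $\Sigma$. By Theorem \ref{retract}, Proposition \ref{union} and
Lemma \ref{topology}(2), the barycentric subdivision $Y'$ of the core is a
contractible simplicial complex. The group $\Gamma$ acts on it, and it is
enough to find a fixed point there.

(1) The core is closed in $\Sigma$, so $Y'$ is finite by Lemma
\ref{topology}(3). Hence $\Gamma$ acts on $Y'$ through a finite group. We
have $\dim Y'\leq3$. If the dimension is $3$, apply Corollary
\ref{collapse} to $X=Y'$. In every case we obtain a finite contractible
invariant subcomplex of dimension at most $2$. It contains a fixed point,
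by Theorem \ref{two} or because it is a tree.

(2) Now $\dim Y'\leq2$, and the orbit of a finite subcomplex is finite. So
there is a finite connected invariant graph $X_1\subset Y'$. Since $Y'$ is
simply connected, $X_1$ lies in a finite connected invariant subcomplex
$X_2$ such that $\pi_1(X_1)\to\pi_1(X_2)$ is trivial. Let $G$ be the
finite group through which $\Gamma$ acts on $X_2$. The complex $X_2$
retracts equivariantly onto a connected graph $X_3$: this is trivial if
$\dim X_2\leq1$, and it is Corollary \ref{collapse} otherwise.

The resulting equivariant map $f:X_1\to X_3$ is trivial on fundamental
groups. So it lifts to a map $\tilde f:X_1\to T$, where the tree $T$ is
the universal cover of $X_3$. Since $X_1$ is connected, each $g\in G$ has
a unique lift to an automorphism $\tilde g$ of $T$ with
$\tilde g\circ\tilde f=\tilde f\circ g$. By uniqueness, these lifts define
an action of $G$ on $T$. A finite group acting on a tree fixes a point,
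and the image of this point in $X_3$ is fixed by $\Gamma$.
\end{proof}

\begin{rem}
The proof of (2) does not use Theorem \ref{two}. In a recent preprint
\cite{Sa2}, Sadofschi Costa extends Theorem \ref{two} to infinite
complexes. With that result, Corollary \ref{collapse} applied to $X=Y'$
also gives a fixed point when $\Gamma$ is finite and $\Sigma$, compact or
not, has no $4$-cell and finitely many $3$-cells.
\end{rem}

Finally, the core gives a reduction which needs no bound on the cells.

\begin{cor}
\label{reduction}
Suppose that the strong Centre Conjecture holds for the closed convex
hulls of sets of vertices of $\Delta$. Then it holds for every closed
convex subset $\Sigma$ with $\dim\Sigma=\dim\Delta$.
\end{cor}

\begin{proof}
We may assume that $\Sigma$ is not completely reducible and that
$\rad\Sigma>\pi/2$. Its core $Y$ is then a contractible subcomplex of
$\Delta$. Let $\Sigma_0$ be the closed convex hull of the vertices of $Y$,
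so that $Y\subset\Sigma_0\subset\Sigma$. The homotopy \eqref{homotopy}
preserves $\Sigma_0$, so $\Sigma_0$ is contractible. A non-empty
completely reducible closed convex subset is never contractible
(\cite[Theorem 1.1]{BL2}). Hence $\Sigma_0$ has a centre by hypothesis.
Every automorphism preserving $\Sigma$ preserves $Y$ and $\Sigma_0$, so
this point is a centre of $\Sigma$.
\end{proof}

\begin{thebibliography}{BMR2}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown,
Buildings. Theory and applications, Graduate Texts in Mathematics 248,
Springer, 2008.

\bibitem[BL1]{BL1} A. Balser and A. Lytchak,
\textit{Centers of convex subsets of buildings,}
Ann. Global Anal. Geom. \textbf{28} (2005), 201--209.

\bibitem[BL2]{BL2} A. Balser and A. Lytchak,
\textit{Building-like spaces,}
J. Math. Kyoto Univ. \textbf{46} (2006), 789--804.

\bibitem[BMR1]{BMR1} M. Bate, B. Martin and G. R\"ohrle,
\textit{The strong Centre Conjecture: an invariant theory approach,}
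J. Algebra \textbf{372} (2012), 505--530.

\bibitem[BMR2]{BMR2} M. Bate, B. Martin and G. R\"ohrle,
\textit{Edifices: building-like spaces associated to linear algebraic
groups,} arXiv:2305.11770.

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger,
Metric spaces of non-positive curvature, Springer, 1999.

\bibitem[Co]{Co} J. M. Corson,
\textit{On finite groups acting on contractible complexes of dimension
two,} Geom. Dedicata \textbf{87} (2001), 161--166.

\bibitem[Do]{Do} C. H. Dowker,
\textit{Topology of metric complexes,}
Amer. J. Math. \textbf{74} (1952), 555--577.

\bibitem[FR]{FR} E. E. Floyd and R. W. Richardson,
\textit{An action of a finite group on an $n$-cell without stationary
points,} Bull. Amer. Math. Soc. \textbf{65} (1959), 73--76.

\bibitem[Ke]{Ke} G. Kempf,
\textit{Instability in invariant theory,}
Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[KL]{KL} B. Kleiner and B. Leeb,
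\textit{Rigidity of invariant convex sets in symmetric spaces,}
Invent. Math. \textbf{163} (2006), 657--676.

\bibitem[LR]{LR} B. Leeb and C. Ramos-Cuevas,
\textit{The Center Conjecture for spherical buildings of types $F_4$ and
$E_6$,} arXiv:0905.0839.

\bibitem[MT]{MT} B. M\"uhlherr and J. Tits,
\textit{The center conjecture for non-exceptional buildings,}
J. Algebra \textbf{300} (2006), 687--706.

\bibitem[Pe]{Pe} B. Peleg,
\textit{Topological properties of the efficient point set,}
Proc. Amer. Math. Soc. \textbf{35} (1972), 531--536.

\bibitem[PS]{PS} K. I. Piterman and I. Sadofschi Costa,
\textit{Group actions on contractible $2$-complexes II,}
Invent. Math. (2025), 563--570; arXiv:2102.11459.

\bibitem[RC1]{RC1} C. Ramos-Cuevas,
\textit{The Center Conjecture for thick spherical buildings,}
arXiv:0909.2761.

\bibitem[RC2]{RC2} C. Ramos-Cuevas,
\textit{Subcomplexes and fixed point sets of isometries of spherical
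buildings,} arXiv:1408.3017.

\bibitem[Re]{Re} N. Ressayre,
\textit{Geometric invariant theory and the generalized eigenvalue
problem,} Invent. Math. \textbf{180} (2010), 389--441.

\bibitem[Ro]{Ro} G. Rousseau,
\textit{Immeubles sph\'eriques et th\'eorie des invariants,}
C. R. Acad. Sci. Paris \textbf{286} (1978), 247--250.

\bibitem[Sa1]{Sa1} I. Sadofschi Costa,
\textit{Group actions on contractible $2$-complexes I,}
arXiv:2102.11458.

\bibitem[Sa2]{Sa2} I. Sadofschi Costa,
\textit{The Casacuberta--Dicks conjecture,} arXiv:2612.25001.

\end{thebibliography}
\end{document}
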